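\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{context}[thm]{Context}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\git}{/\!/}
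\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of the Log-$p$-NAHT]{A short proof of the logarithmic\\
Non-Abelian Hodge Theorem\\ for curves in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Log-$p$-NAHT of de Cataldo and Zhang compares logarithmic $G$-connections
on a curve in characteristic $p$ with logarithmic $G$-Higgs bundles on its
Frobenius twist. We give a short proof of this theorem, including its
semistable version and the statement on moduli spaces. The proof rests on three
lemmas about the regular centralizer and on Cartier descent. It uses no lifting
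modulo $p^2$, and so it yields the semistable version without the assumption
that $p$ is at least the Coxeter number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact Riemann surface, flat connections and semistable Higgs bundles of
degree zero have homeomorphic moduli spaces. This is the Non Abelian Hodge
Theorem (NAHT) \cite{Sim}. The present paper concerns its analogue in
characteristic $p$ for objects with logarithmic poles. We first recall the
context, then state the theorem and describe the proof.

$p$-NAHT.
Let $C$ be a curve in characteristic $p$, with Frobenius twist $C'$, and let $G$
be a reductive group. Connections on $C$ and Higgs bundles on $C'$ map to one
Hitchin base. The first stack is a twist of the second by a torsor under the
Picard stack of the Hitchin fibration; see \cite{BB,OV,Groe} for vector bundles
and \cite{CZ15} for general $G$. Semistable versions are proved in
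\cite{dCGZ,HZb}.

Log-$p$-NAHT.
Logarithmic poles were studied by Schepler \cite{Sch}, Shen \cite{She24}, and
Li and Sun \cite{LS}. De Cataldo and Zhang \cite{dCZ} replaced the Hitchin base
$A$ by a cover $\Fc A$ that also records the invariants of the residues, and
obtained a correspondence with no parabolic data. For vector bundles, there are
later treatments by Barz \cite{Bar} and Shen \cite{She26}.

We prove the following form of \cite[Thm.~1.1]{dCZ}. All stacks and morphisms
are those of \cite{dCZ}, and their definitions are recalled below. A tilde
denotes base change from $A$ to $\Fc A$.

\begin{thm}[{\bf (Semistable) Log-$p$-NAHT}]\label{thm:main}
Suppose that $p$ does not divide the order of the Weyl group of $G$, or that $G$
is a product of general linear groups.

{\rm {\bf Log-$p$-NAHT} (Proposition \ref{prop:H}, Theorem \ref{thm:n}).}
The stack $\sH$ is a nonempty $\wt\sP$-pseudo-torsor, smooth over $\Fc A$. Its
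open image $\Fc A^\sharp$ surjects onto $A$. There is a morphism of
$\Fc A$-stacks
\[
\mathbf n:\sH\times^{\wt\sP}\wt\sM_{Dol}\longrightarrow\sM_{dR}
\]
that is an isomorphism over $\Fc A^\sharp$.

{\rm {\bf Semistable Log-$p$-NAHT} (Proposition \ref{prop:Ho}, Theorem
\ref{thm:ss}).}
The open substack $\sH^o\subset\sH$ is a nonempty $\wt\sP^o$-pseudo-torsor. For
every $d\in\pi_1(G)$, restriction of $\mathbf n$ gives a morphism
\begin{equation}\label{eq:nss}
\mathbf n^{ss}:\sH^o\times^{\wt\sP^o}\wt\sM^{ss}_{Dol}(d)
\longrightarrow\sM^{ss}_{dR}(pd)
\end{equation}
that is an isomorphism over the open image $\Fc A^o$ of $\sH^o$.

{\rm {\bf Moduli spaces} (Theorem \ref{thm:moduli}).}
Suppose that $G=GL_r$ or that $p>2h(G)-2$. Then $\sH^o$, $\wt\sP^o$,
$\wt\sM^{ss}_{Dol}(d)$ and both sides of \eqref{eq:nss} have quasi-projective
adequate moduli spaces, and $\mathbf n^{ss}$ descends to the moduli spaces.
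\end{thm}

In \cite{dCZ}, the second part has the further hypothesis $p\geq h(G)$, unless
$G$ is a product of general linear groups. We do not need it. For instance, for
$E_8$ the second part holds for $p\geq 11$ and not only for $p\geq 31$.

The proof.
The construction of $\mathbf n$ by twisting is due to Chen and Zhu \cite{CZ15},
and we keep it. The work lies in controlling residues, in producing objects of
$\sH$ and $\sH^o$, and in comparing semistability. Each of these three tasks is
reduced to one short lemma on the regular centralizer $J$.
\begin{enumerate}
\item If $y^{[p]}-y$ is regular, then $y$ is regular. Dividing by $G$, we find
that the scheme of possible residues is an open subscheme of the adjoint
quotient (Lemma \ref{lem:res}). This replaces the Jordan decompositions and
root computations of \cite[Lem.~3.2]{dCZ}. The same scheme supplies local
objects of $\sH$.
\item Up to multiplication by an integer $m\equiv1\pmod p$, the group $J$ is a
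retract of the group of units of a finite cover (Lemma \ref{lem:retract}). The
global questions about $\sH$ and $\sH^o$ then become questions about line
bundles on a curve. This replaces the use of \cite{LS}, of Schepler's
correspondence and a principal $SL_2$, and of a separate construction for
$GL_r$.
\item The group $J$ preserves every parabolic reduction compatible with the
Higgs field (Lemma \ref{lem:par}). Hence reductions can be twisted along with
the bundle, and their degrees are multiplied by $p$. This replaces
$\Theta$-semistability and determinant line bundles.
\end{enumerate}
The first two parts of Theorem \ref{thm:main} use only the standard properties
of $J$ and of Picard groups listed below, and Cartier descent. For the third
part we also quote, as \cite{dCZ} does, the existence of moduli spaces of
semistable Higgs bundles and connections. Section \ref{subs:earlier} says which
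ideas come from earlier papers. Appendix \ref{app} collects the conventions on
log-connections.

\subsection{Notation}

\subsubsection{Algebraic Geometry}
The field $k$ is algebraically closed of characteristic $p>0$. The curve $C$ is
smooth, connected and projective, of genus at least $2$, and $D>0$ is a reduced
divisor on it. The letter $S$ denotes a test scheme over $k$. We write $F$ for
the relative Frobenius $C\to C'$ and for its base changes. It maps $D$
isomorphically onto a reduced divisor $D'$, and we identify the two. Put
$L=\omega_{C'}(D')$. The twist by $L$ of a $\bG_m$-scheme $X$ is written $X_L$.

A \emph{log-coordinate} is a local \'etale function $t$ on $C$ whose divisor of
zeros is the restriction of $D$. These exist near every point. The vector field
$\partial=t\,d/dt$ satisfies $\partial^p=\partial$. If $t'$ is the
corresponding function on $C'$, then $dt'/t'$ trivializes $L$. Along $D$ this
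trivialization does not depend on $t$, and we use it without comment.

Cohomology is \'etale. Let $X$ be a projective curve over an algebraically
closed field, possibly reducible and nonreduced. We use two classical facts.
\begin{enumerate}
\item[(C1)] $H^2(X,\bG_m)=0$ \cite[II, Cor.~2.2; III, Cor.~1.2, 5.8]{Gro}.
\item[(C2)] Line bundles on $X_{red}$ extend to $X$. A line bundle is in the
neutral component of $\Pic X$ if and only if it has degree zero on each
irreducible component. In particular $\pi_0(\Pic X)$ is torsion free
\cite[\S9.2]{BLR}.
\end{enumerate}

\subsubsection{Group Theory}
The group $G$ is connected and reductive, with maximal torus and Borel subgroup
$T\subset B$ and Weyl group $W$. Lie algebras are denoted by gothic letters.
The number $h(G)$ is the largest Coxeter number of a simple quotient of $G$, or
$1$ for a torus. The standing assumption of \cite{dCZ} is in force throughout.

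\begin{context}\label{context}
Either $p\nmid|W|$, or $G$ is a product of general linear groups.
\end{context}

The index of connection of the root system divides $|W|$. Hence $\pi_1(G)$ has
no $p$-torsion, and if $p\nmid|W|$ the center of $G_{der}$ has order prime
to $p$.

Let $\chi:\Fg\to\Fc=\Fg\git G$ be the adjoint quotient, and let $I_x\subset G$
be the scheme-theoretic centralizer of $x\in\Fg$. The dense open subset
$\Fg^{reg}$ is the locus where $\dim I_x$ is minimal. In any $p$-Lie algebra we
put $\AS(y)=y^{[p]}-y$. The morphism $\AS:\Fg\to\Fg$ is $G$-equivariant, so it
induces $\AS:\Fc\to\Fc$.

\section{Hitchin morphisms, centralizers and residues}

\subsection{The moduli stacks and their bases}

Let $\sM_{Dol}$ be the stack of pairs $(E,\phi)$, where $E$ is a $G$-bundle on
$C'$ and $\phi\in H^0(\ad(E)\otimes L)$. The Hitchin base $A$ is the affine
space of sections of $\Fc_L$, and the Hitchin morphism sends $(E,\phi)$ to
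$\chi(\phi)$.

Let $\sM_{dR}$ be the stack of $G$-bundles $M$ on $C$ with a connection $\nabla$
having log-poles along $D$. The $p$-curvature $\Psi(\nabla)$ is horizontal, so
$\chi(\Psi(\nabla))=F^*a$ for a unique point $a$ of $A$. By \eqref{eq:respsi},
the pair $(a,\chi(\res\nabla))$ lies in the affine scheme
\[
\Fc A=\{(a,s)\in A\times\Fc^D:\ a|_D=\AS(s)\}.
\]
This makes $\sM_{dR}$ a stack over $\Fc A$.

The degree of a $G$-bundle is its class in $\pi_0(\Bun_G)=\pi_1(G)$. It is
computed from the degrees of the line bundles attached to a Borel reduction
\cite[Thm.~5.8]{Hof}, so $F^*$ multiplies it by $p$.

Let $P\supset B$ be a parabolic subgroup. A reduction $E_P\subset E$ is
\emph{compatible} with a Higgs field if the field takes values in $\ad(E_P)$.
It is compatible with a connection if the connection is tangent to $E_P$. An
object over an algebraically closed field is \emph{semistable} (resp.\
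\emph{stable}) if $\deg\ad(E_P)\leq0$ (resp.\ $<0$) for all compatible
reductions with $P\neq G$. The substacks of objects that are semistable of
degree $d$ at each geometric point are written $\sM^{ss}_{Dol}(d)$ and
$\sM^{ss}_{dR}(d)$.

\subsection{The regular centralizer and the Picard stack}

The following facts are standard. See \cite[\S\S1.1--1.2, 2.1--2.4]{Ngo} and
\cite[\S\S2--3]{CZ17}, and see \cite[\S3]{Ric} and \cite[\S4.2]{BC} for the
hypotheses on the characteristic.
\begin{enumerate}
\item[(J1)] The scheme $\Fc=\Ft\git W$ is an affine space, and scaling contracts
it to $0$. The morphism $\varpi:\Ft\to\Fc$ is finite flat. The morphism
$\Fg^{reg}\to\Fc$ is smooth and surjective, and it identifies $\Fc$ with the
fppf sheaf quotient of $\Fg^{reg}$ by $G$.
\item[(J2)] There is a smooth commutative affine $\bG_m$-equivariant group
scheme $J$ over $\Fc$, with a $G\times\bG_m$-equivariant homomorphism
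$c:\chi^*J\to I$ over $\Fg$ that is an isomorphism over $\Fg^{reg}$. We write
$c_x:J_{\chi(x)}\to I_x$ for its value at $x$.
\item[(J3)] If $p\nmid|W|$, then $J$ is $\bG_m$-equivariantly an open subgroup
scheme of $(\varpi_*T)^W$, where $\varpi_*$ is Weil restriction. If $G=GL_r$,
then $J$ is the Weil restriction of $\bG_m$ from the degree $r$ spectral cover
of $\Fc$.
\end{enumerate}
The section $x\mapsto x$ of $\Lie I$ over $\Fg^{reg}$ descends to the Chen--Zhu
section $\tau:\Fc\to\Lie J$ \cite[\S2.3]{CZ15}. It is homogeneous of degree
one, and by density
\begin{equation}\label{eq:tau}
dc_x\big(\tau(\chi(x))\big)=x\qquad\text{for all }x\in\Fg.
\end{equation}

Twisting by $L$ and pulling back along $a\in A(S)$, we obtain a group scheme
$J_a$ on $C'_S$ and a section $\tau_a$ of $\Lie(J_a)\otimes L$. Let $\sP$ be the
stack of $J_a$-torsors on $C'$, and let $\sP_p$ be the stack of
$F^*J_a$-torsors on $C$. Both are smooth Picard stacks over $A$
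\cite[Prop.~4.3.5]{Ngo}. The neutral components of their fibers form open
substacks $\sP^o$ and $\sP_p^o$ \cite[Prop.~2.2.1]{Rom}.

The group $J_a$ acts through $c$ on each Higgs bundle $(E,\phi)$ over $a$. We
write $*$ for contracted products. The rule $(N,E)\mapsto N*E$ is the action of
$\sP$ on $\sM_{Dol}$.

\subsection{Three Lie-theoretic lemmas}

\subsubsection{Residues}
Define
\[
\Fr=\{(b,r):\ b\in\Fc,\ r\in\Lie J_b,\ \AS(r)=\tau(b)\}\subset\Lie J.
\]
Since $J$ is commutative, $\AS$ is an additive endomorphism of the vector bundle
$\Lie J$ with differential $-1$. It is therefore \'etale, and it is surjective
because the fibers of $\Lie J$ are connected. So $\Fr\to\Fc$ is \'etale and
surjective.

\begin{lemma}[\bf Residue lemma]\label{lem:res}
There are an open subscheme $\Fc^\sharp\subset\Fc$ and an isomorphism
$\rho:\Fc^\sharp\to\Fr$ with the following properties.
\begin{enumerate}
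\item The point $\rho(s)$ lies over $\AS(s)$. In particular,
$\AS:\Fc^\sharp\to\Fc$ is \'etale and surjective.
\item Let $y\in\Fg(S)$ and $s\in\Fc^\sharp(S)$ satisfy $\chi(\AS(y))=\AS(s)$.
Then
\[
\chi(y)=s\iff y=dc_{\AS(y)}(\rho(s)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\AS^{-1}(\Fg^{reg})$. Every $y$ commutes with $\AS(y)$, and $c$ is an
isomorphism over $\Fg^{reg}$. So by \eqref{eq:tau} we have mutually inverse
$G$-equivariant morphisms
\[
\Fg^{reg}\times_\Fc\Fr\ \rightleftarrows\ V,\qquad
(x,r)\mapsto dc_x(r),\qquad
y\mapsto\big(\AS(y),\,dc_{\AS(y)}^{-1}(y)\big).
\]
Since $I_y\subset I_{\AS(y)}$, the $G$-stable open set $V$ is contained in
$\Fg^{reg}$. Now take sheaf quotients by $G$. By (J1), the left side gives $\Fr$
and the right side gives the open subscheme $\Fc^\sharp:=\chi(V)$ of $\Fc$. This
defines $\rho$ and proves (1).

By construction, the identities
\begin{equation}\label{eq:two}
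y=dc_{\AS(y)}\big(\rho(\chi(y))\big),\qquad \chi\big(dc_x(\rho(s))\big)=s
\end{equation}
hold on $V$ and on $\Fg^{reg}\times_{\Fc,\AS}\Fc^\sharp$ respectively. These
are dense open subschemes of $\chi^{-1}(\Fc^\sharp)$ and of
$\Fg\times_{\Fc,\AS}\Fc^\sharp$, because the latter two schemes are \'etale
over the affine space $\Fg$, the first being open in it. So the identities hold
on these larger schemes, which are reduced. They give the two implications
in (2).
\end{proof}

\subsubsection{Reduction to line bundles}

\begin{lemma}[\bf Retraction lemma]\label{lem:retract}
There are a $\bG_m$-equivariant finite flat morphism $\pi:\Sigma\to\Fc$ and
$\bG_m$-equivariant homomorphisms
\[
J\xrightarrow{\ u\ }R:=\pi_*\bG_m\xrightarrow{\ v\ }J
\]
whose composite is multiplication by an integer $m\equiv1\pmod p$.
\end{lemma}

\begin{proof}
For a product of general linear groups, take the disjoint union of the spectral
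covers of the factors; then $J=R$. If $p\nmid|W|$, let $\Sigma$ be the disjoint
union of $\dim T$ copies of $\Ft$, so that $R\cong\varpi_*T$, and let $u$ be the
inclusion from (J3). The fibers of $R$ are connected, being unit groups of
finite algebras. Hence the norm $f\mapsto\prod_{w\in W}w\cdot f$ from $R$ to
$R^W$ lands in the open subgroup $J$. On $J$ it is multiplication by $|W|$. Let
$v$ be its $\ell$-th power, where $\ell|W|\equiv1\pmod p$.
\end{proof}

For $a\in A(S)$ we obtain a finite flat cover $\Sigma_a\to C'_S$ and
homomorphisms $J_a\to R_a\to J_a$. Finite morphisms have no higher \'etale
direct images. So $R_a$-torsors are line bundles on $\Sigma_a$, and
$H^2(C'_S,R_a)=H^2(\Sigma_a,\bG_m)$. Likewise, $F^*R_a$-torsors are line bundles
on $\Sigma_a\times_{C'}C$. By (C1) and (C2), for every geometric point $a$,
\begin{equation}\label{eq:nop}
H^2(C',J_a)\ \text{ and }\ \pi_0(\sP_a)\ \text{ have no $p$-torsion.}
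\end{equation}
Indeed, if $px=0$ in either group, then $u(x)=0$, and so $x=mx=vu(x)=0$.

\subsubsection{Parabolic subgroups}

\begin{lemma}[\bf Parabolic lemma]\label{lem:par}
Let $P\supset B$ be parabolic. For $x\in\Fp(S)$, the homomorphism $c_x$ takes
values in $P$.
\end{lemma}

\begin{proof}
In Context \ref{context}, the group $W$ acts faithfully on $\Ft$ and no root has
zero differential. So a general $x\in\Ft$ has $I_x=T$, and the action map
$P\times\Ft\to\Fp$ is smooth at $(1,x)$. Thus $I_x\subset P$ for $x$ in a dense
open subset of $\Fp$. The lemma follows, because $\chi^*J|_\Fp$ is smooth over
$\Fp$ and $P$ is closed in $G$.
\end{proof}

\section{Proof of the Log-$p$-NAHT}

\subsection{The torsor $\sH$}

\subsubsection{Types}
Let $K$ be a smooth commutative affine group scheme over $C'_S$. Let $Y$ be an
affine $C_S$-scheme with a log-connection and a horizontal action of $F^*K$. If
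$Y$ is a torsor, we call it a \emph{$K$-connection}; see Appendix \ref{app}.
Given
\[
\varphi\in H^0(C'_S,\Lie(K)\otimes L),\qquad r\in H^0(D_S,\Lie K),
\]
we say that $Y$ has \emph{type} $(\varphi,r)$ if its $p$-curvature and its
residue are the vector fields by which $F^*\varphi$ and $r$ act.

For a $K$-connection $Q$, the quotient map $Q\times Y\to Q*Y$ is horizontal.
Therefore \emph{types add under contracted products}. Inverting the action on
$Q$ gives its inverse $Q^{-1}$, of the opposite type. A homomorphism $w$ of
commutative groups sends $Q$ to a connection $w_*Q$ of type
$(dw(\varphi),dw(r))$. By Cartier descent, $F^*$ identifies $K$-torsors with
$K$-connections of type $(0,0)$.

\subsubsection{The stack $\sH$ over $\Fc A$}

\begin{defn}[{\cite[\S\S3.1, 3.4]{dCZ}}]
The fiber of $\sH$ over $a\in A(S)$ is the groupoid of $J_a$-connections with
$p$-curvature $F^*\tau_a$. An object $N$ of $\sP$ acts by $Q\mapsto Q*F^*N$. The
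open substack $\sH^o$ is the preimage of $\sP_p^o$ under the forgetful morphism
$\sH\to\sP_p$.
\end{defn}

The connections on a given torsor are the sections of an affine bundle over
$C_S$, and prescribing the $p$-curvature is a closed condition. So
$\sH\to\sP_p$ is affine of finite type, and $\sH$ is algebraic.

Let $\Fc A^\sharp\subset\Fc A$ be the open subscheme where
$s\in(\Fc^\sharp)^D$. By Lemma \ref{lem:res}(1), it is \'etale and surjective
over $A$. By \eqref{eq:respsi}, the residue of an object of $\sH$ is a point of
$\Fr^D$ over $a|_D$, so it equals $\rho(s)$ for a unique $s$. This defines
$\sH\to\Fc A^\sharp$, and
\[
\sH_{a,s}=\{J_a\text{-connections of type }(\tau_a,\rho(s))\}.
\]
The second identity in \eqref{eq:two} shows that this is the morphism of
\cite[Prop.~3.6]{dCZ}.

\begin{prop}\label{prop:H}
The morphism $\sH\to\Fc A^\sharp$ is smooth and surjective, and it is a torsor
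under the restriction of $\wt\sP$.
\end{prop}

\begin{proof}
Fix $(a,s)\in\Fc A^\sharp(S)$. The $J_a$-connections of type $(\tau_a,\rho(s))$
form a stack $\cG$ on the small \'etale site of $C'_S$. If $Q$ is a local or
global object of $\cG$, then $Q^{-1}*(-)$ identifies $\cG$ with the connections
of type $(0,0)$, that is, with $J_a$-torsors. In particular $\sH$ is a
pseudo-torsor.

\underline{Local objects.}
On the domain of a log-coordinate, $a$ is a morphism to $\Fc$. The pullback of
$\Fr\to\Fc$ is an \'etale cover $U$ of this domain, and it carries a
tautological section $y$ of $\Lie J_a$ with $\AS(y)=\tau_a$. The point $\rho(s)$
is a section of $U$ over the poles, so its image is open in $U|_{D_S}$. Remove
from $U$ the rest of $U|_{D_S}$. What remains is still a cover, and on it
$y|_D=\rho(s)$. By \eqref{eq:model}, the connection $\partial+F^*y$ on the
trivial torsor is an object of $\cG$. So $\cG$ is a gerbe banded by $J_a$.

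\underline{Surjectivity.}
Let $S$ be a geometric point. The functor $Q\mapsto Q^{*p}$ maps $\cG$ to the
neutral gerbe of connections of type $(0,0)$, and it induces multiplication by
$p$ on the band. So the class of $\cG$ in $H^2(C',J_a)$ is killed by $p$. It
vanishes by \eqref{eq:nop}, and $\cG$ has a global object.

\underline{Smoothness.}
Let $S$ be affine, and let $S_0\subset S$ be defined by an ideal of square zero.
Since $J_a$ is smooth, restriction to $C'_{S_0}$ is a surjection of \'etale
sheaves $J_a\to J_a|_{C'_{S_0}}$ with quasi-coherent kernel. Since $\cG$ is a
gerbe, the local liftings of a global object over $S_0$ form a gerbe banded by
this kernel. Quasi-coherent sheaves on $C'_{S_0}$ have no $H^2$, so a global
lifting exists.
\end{proof}

\subsection{The morphism $\mathbf n$}

\begin{thm}[\bf Log-$p$-NAHT]\label{thm:n}
The rule $(Q,(E,\phi))\mapsto Q*F^*E$ defines a $\wt\sP$-equivariant morphism of
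$\Fc A$-stacks $\mathbf n:\sH\times^{\wt\sP}\wt\sM_{Dol}\to\sM_{dR}$. It is an
isomorphism over $\Fc A^\sharp$.
\end{thm}

\begin{proof}
The source lies over $\Fc A^\sharp$, so fix $(a,s)\in\Fc A^\sharp(S)$. By a
\emph{triple} we mean a $G$-connection $(M,\nabla)$ on $C_S$ together with a
horizontal section $\theta$ of $\ad(M)\otimes F^*L$ such that
$\chi(\theta)=F^*a$. In a log-coordinate, $\theta$ is an equivariant map
$M\to\Fg$, and $F^*J_a$ acts on $M$ by
\begin{equation}\label{eq:act}
(j,z)\longmapsto z\cdot c_{\theta(z)}(j).
\end{equation}
This action commutes with $G$ and preserves $\theta$. It is horizontal, because
$\theta$ and the $G$-action are horizontal and $c$ is pulled back from $C'_S$.
So for any $J_a$-connection $Q$, the functor $M\mapsto Q*M$ is a
self-equivalence of the groupoid of triples, with inverse $Q^{-1}*(-)$. For
$Q\in\sH_{a,s}$ it restricts to an equivalence
\begin{equation}\label{eq:equiv}
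\{\text{triples of type }(0,0)\}\xrightarrow{\ \sim\ }
\{\text{triples of type }(\tau_a,\rho(s))\}.
\end{equation}

By Cartier descent, the left side is the fiber of $\sM_{Dol}$ over $a$. On the
right side, the condition on the $p$-curvature says that $\theta=\Psi(\nabla)$,
by \eqref{eq:tau}. Put $y=\res\nabla$. Then $\theta|_D=\AS(y)$, and the
condition on the residue reads $y=dc_{\AS(y)}(\rho(s))$. By Lemma
\ref{lem:res}(2), this means $\chi(y)=s$. So the right side is the fiber of
$\sM_{dR}$ over $(a,s)$.

Associativity of contracted products gives coherent isomorphisms
\[
(Q*F^*N)*F^*E\cong Q*F^*(N*E)\cong F^*N*(Q*F^*E)
\]
for $N$ in $\sP$. So the functors \eqref{eq:equiv} define an equivariant
morphism $\mathbf n$ on the twisted product. By Proposition \ref{prop:H}, the
stack $\sH$ has a section $Q$ over a smooth cover of $\Fc A^\sharp$. Over this
cover $\mathbf n$ is the equivalence \eqref{eq:equiv}.
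\end{proof}

\subsection{Semistability}

\subsubsection{The stack $\sH^o$}
Since $\sH^o$ is open in $\sH$, it is smooth over $\Fc A$, and its image
$\Fc A^o$ is open.

\begin{prop}\label{prop:Ho}
The stack $\sH^o$ is a $\wt\sP^o$-torsor over $\Fc A^o$, and $\Fc A^o$ contains
the origin $(0,0)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:H}, the first assertion amounts to the injectivity of
$F^*:\pi_0(\sP_a)\to\pi_0(\sP_{p,a})$ for each geometric point $a$. Let $X$ be
an $F^*J_a$-torsor on $C_S$. It is \'etale locally trivial, so locally it has a
connection of type $(0,0)$. Two such connections differ by a Lie algebra valued
form. This form is killed by $p$, so they induce the same connection on
$X^{*p}$. Hence $X^{*p}$ descends canonically to a $J_a$-torsor $\Nm(X)$. We
obtain a morphism $\Nm:\sP_{p,a}\to\sP_a$ with $\Nm(F^*N)\cong N^{*p}$. So the
kernel of $F^*$ on $\pi_0$ is killed by $p$, and it vanishes by \eqref{eq:nop}.

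For the second assertion, let $e\in\Fg$ be regular nilpotent. The isomorphism
$dc_e$ sends $\tau(0)$ to $e$, so $\tau(0)$ is nilpotent for the $p$-operation.
The finite sum
\[
r=-\big(\tau(0)+\tau(0)^{[p]}+\tau(0)^{[p^2]}+\cdots\big)
\]
is nilpotent and satisfies $\AS(r)=\tau(0)$. By \eqref{eq:two}, $r=\rho(0)$.
Take $a=0$ and $s=0$. Proposition \ref{prop:H} gives an object
$Q\in\sH_{a,s}(k)$, and we modify it so that it lies in $\sH^o$.

The curve $\Sigma_a$ is the twist by $L$ of the finite scheme $\pi^{-1}(0)$. So
its reduction is a disjoint union of copies of $C'$, say $n$ of them, and
restriction gives $R_a\to\bG_m^n$. Over a reduced base, $\Lie\bG_m^n$ has no
nonzero nilpotent sections. Hence the $\bG_m^n$-connection induced by $u_*Q$ has
type $(0,0)$, and it descends to a line bundle on $(\Sigma_a)_{red}$. Extend
this to a line bundle $N$ on $\Sigma_a$, and put
\[
Q_1=(u_*Q)*F^*N^{-1}.
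\]
As a line bundle on $\Sigma_a\times_{C'}C$, the torsor $Q_1$ is trivial on the
reduction. By (C2) it lies in the neutral component, so $v_*Q_1$ lies in
$\sP_p^o$. The type of $v_*Q_1$ is $m\cdot(\tau_a,\rho(s))=(\tau_a,\rho(s))$.
Thus $v_*Q_1$ is an object of $\sH^o$ over the origin.
\end{proof}

\subsubsection{Twisting parabolic reductions}

\begin{lemma}\label{lem:red}
Let $a$ be a geometric point of $A$, let $(E,\phi)$ be a Higgs bundle over $a$,
and let $N\in\sP^o_a$. For each parabolic $P\supset B$, including $P=G$, the
rule $E_P\mapsto N*E_P$ is a bijection from the compatible $P$-reductions of $E$
to those of $N*E$. The bundles $E_P$ and $N*E_P$ lie in the same connected
component of $\Bun_P$. The same holds on $C$, for $F^*L$-valued Higgs fields
over $F^*a$ and torsors in $\sP^o_{p,a}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:par} and formula \eqref{eq:act}, the group $J_a$ preserves
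$E_P$. So $N*E_P$ is defined for all $N\in\sP_a$, and twisting by $N^{-1}$ is
the inverse operation. The morphism $\sP^o_a\to\Bun_P$, $N\mapsto N*E_P$, has
connected source and sends the trivial torsor to $E_P$. The proof on $C$ is
identical.
\end{proof}

In particular, the action of $\sP^o$ on $\sM_{Dol}$ preserves degree,
semistability and stability.

\begin{thm}[\bf Semistable Log-$p$-NAHT]\label{thm:ss}
For $d\in\pi_1(G)$, the morphism $\mathbf n$ restricts to the morphism
\eqref{eq:nss}, which is an isomorphism over $\Fc A^o$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:Ho} and Theorem \ref{thm:n}, the morphism $\mathbf n$
identifies $\sH^o\times^{\wt\sP^o}\wt\sM_{Dol}$ with $\sM_{dR}|_{\Fc A^o}$. It
remains to compare degree and semistability at geometric points. Let
$M=Q*F^*E$, with $Q$ in $\sH^o$.

By Cartier descent, the compatible reductions of $(E,\phi)$ correspond to the
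reductions of $F^*E$ that are compatible with both $F^*\phi$ and the canonical
connection. Twisting by $Q$ or $Q^{-1}$ preserves compatibility with
connections. So by Lemma \ref{lem:red} these correspond to the reductions of $M$
that are compatible with both $\Psi(\nabla)$ and $\nabla$. Compatibility with
$\nabla$ implies compatibility with $\Psi(\nabla)$. Therefore
\[
E_P\longmapsto M_P=Q*F^*E_P
\]
is a bijection between the compatible reductions of $(E,\phi)$ and those of
$(M,\nabla)$. Moreover, $M_P$ and $F^*E_P$ lie in the same component of
$\Bun_P$. Hence
\[
\deg\ad(M_P)=p\deg\ad(E_P),\qquad \deg M=p\deg E.
\]
By the first equality, $M$ is semistable if and only if $E$ is. By the second,
$\deg M=pd$ if and only if $\deg E=d$, since $\pi_1(G)$ has no $p$-torsion.
\end{proof}

\subsection{Moduli spaces}

In this subsection $G=GL_r$ or $p>2h(G)-2$. The latter is condition (LH) of
\cite{dCZ}, and it implies $p\nmid|W|$. We quote the following results.
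\begin{enumerate}
\item[(M1)] The stacks $\sM^{ss}_{Dol}(d)$ and $\sM^{ss}_{dR}(d)$ are open in
$\sM_{Dol}$ and $\sM_{dR}$, are of finite type, and have quasi-projective
adequate moduli spaces \cite[Thm.~1.1]{Lan}, \cite[Thm.~1]{HZa}.
\item[(M2)] Let $f:\sX\to X$ be an adequate moduli space of a $k$-stack of finite
type. Then $f$ is surjective and closed, and disjoint closed substacks have
disjoint images. Being an adequate moduli space is preserved by flat base change
and is fppf local on $X$. A stack affine and of finite type over $\sX$ has an
adequate moduli space affine and of finite type over $X$
\cite[\S\S5.2, 5.3, 6.3]{Alp}. The morphism $f$ is universal for morphisms to
algebraic spaces \cite[\S3]{AHR}.
\item[(M3)] Suppose that a cocharacter $\nu$ of $T$ pairs to $1$ with every
simple root of $B$. Then $\chi$ has a Kostant section
$\kappa:\Fc\to\Fg^{reg}$ with
$\kappa(\lambda b)=\lambda\Ad(\nu(\lambda)^{-1})\kappa(b)$ for
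$\lambda\in\bG_m$. The only Borel subgroup whose Lie algebra contains
$\kappa(0)$ is $B$ \cite[\S3]{Ric}, \cite[\S6]{Jan}.
\end{enumerate}

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item Let $\sX$ be of finite type with a quasi-projective adequate moduli space.
If the $k$-points of an open substack $\sU$ are closed in $\sX$, then $\sU$ has
a quasi-projective adequate moduli space.
\item Stable $k$-points are closed in $\sM^{ss}_{Dol}(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (M2), no $k$-point of $\sU$ maps to the closed set
$f(\sX\setminus\sU)$. So $\sU$ is the preimage of the complement of this set.

(2) The argument is the usual one. Through a faithful representation of $G$, the
stack is representable over a quasi-compact stack of vector bundles. So it has
the form $[Y/GL_N]$ with $Y$ an algebraic space, and by (M2) the space $Y$ is
affine over the moduli space. By the Hilbert--Mumford criterion
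\cite[Thm.~1.4]{Kem}, any $k$-point $(E,\phi)$ degenerates to a closed point
along a morphism from $[\bA^1/\bG_m]$. On bundles, such a morphism is the
degeneration of a parabolic reduction $E_P$ to its Levi bundle
\cite[\S1.F]{Hei}. Since $\phi$ has a limit, $E_P$ is compatible, and the limit
is the Levi part of $\phi$. The limit has compatible reductions to $P$ and to
the opposite parabolic, of degrees $\pm\deg\ad(E_P)$. It is semistable, so
$\deg\ad(E_P)=0$. If $(E,\phi)$ is stable, then $P=G$, and the limit is
$(E,\phi)$ itself.
\end{proof}

\begin{prop}\label{prop:PH}
The stacks $\sP^o$ and $\sH^o$ are of finite type and have quasi-projective
adequate moduli spaces, and their $k$-points are closed.
\end{prop}

\begin{proof}
\underline{The case where $\nu$ exists.}
This case includes $GL_r$. Let $E_0$ be the $G$-bundle induced from $L$ by
$\nu^{-1}$. By (M3), $a\mapsto(E_0,\kappa(a))$ is a section of the Hitchin
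morphism. We claim that its values are stable.

Let $P\supset B$ be a proper parabolic. Let $U^-$ be the unipotent radical of
the opposite parabolic, viewed as the big cell of $G/P$. Consider the closed set
\[
\{(b,gP)\in\Fc\times G/P:\ \kappa(b)\in\Ad(g)\Fp,\ \ gP\notin U^-\}.
\]
Its image in $\Fc$ is closed and stable under scaling. The image does not
contain $0$: if $\kappa(0)\in\Ad(g)\Fp$, then $gPg^{-1}\supset B$ by (M3), so
$g\in P$. Hence the set is empty. So every compatible reduction $E_P$ of
$(E_0,\kappa(a))$ takes values in the twist of $U^-$. Over $U^-$, the line
bundle $G\times^P\det\Fp$ is $T$-equivariantly isomorphic to
$U^-\times\det\Fp$. Therefore
$\det\ad(E_P)\cong L^{-\langle\det\Fp,\nu\rangle}$. This has negative degree,
which proves the claim.

By (J1) and (J2), the stack $[\Fg^{reg}/G]$ is a $J$-gerbe over $\Fc$. So
$N\mapsto N*(E_0,\kappa(a))$ identifies $\sP$ with the open substack of
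everywhere regular Higgs bundles. Put $d_0=\deg E_0$. By Lemma \ref{lem:red}, we
get an open immersion $\sP^o\hookrightarrow\sM^{ss}_{Dol}(d_0)$ whose $k$-points
are stable, hence closed. Twisting it by $\sH^o$ and applying Theorem
\ref{thm:ss}, we get an open immersion
$\sH^o\hookrightarrow\sM^{ss}_{dR}(pd_0)$. Over a $k$-point of $\Fc A^o$ the two
immersions are isomorphic, so the $k$-points of $\sH^o$ are closed in
$\sM^{ss}_{dR}(pd_0)$. Now apply Lemma \ref{lem:closed}(1).

\underline{The general case.}
Here $p\nmid|W|$, so the center $Z$ of $G_{der}$ is a finite group of order
prime to $p$. The previous case applies to
$\ov G=G/Z=G_{ad}\times(G/G_{der})$. This group has the same $\Fg$ and $\Fc$ as
$G$, and its regular centralizer is $J/Z$. Consider the induced morphisms
$\sP\to\ov\sP$ and $\sH\to\ov\sH$. The liftings of a torsor along $J\to J/Z$ are
the trivializations of a $Z$-gerbe on $C'_S$ or on $C_S$. A connection lifts
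uniquely, with the same type, because $Z$ is \'etale. By proper base change, the
higher direct images of $Z$ on $S$ are finite constant sheaves. So each of the
two morphisms is a $Z$-gerbe followed by a finite \'etale morphism.

Passing to a finite \'etale cover preserves the properties in the proposition,
by (M2). Passing to a $Z$-gerbe changes neither the moduli space nor the
topological space. So the preimages of $\ov\sP^o$ and $\ov\sH^o$ have these
properties. They contain $\sP^o$ and $\sH^o$ as open substacks, and Lemma
\ref{lem:closed}(1) applies again.
\end{proof}

\begin{thm}\label{thm:moduli}
The last part of Theorem \ref{thm:main} holds. The morphism of moduli spaces
induced by $\mathbf n^{ss}$ is an isomorphism over $\Fc A^o$.
\end{thm}

\begin{proof}
The morphism $\Fc A\to A$ is affine of finite type. So (M1), (M2) and
Proposition \ref{prop:PH} give the moduli spaces of $\sH^o$, $\wt\sP^o$,
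$\wt\sM^{ss}_{Dol}(d)$ and $\sM^{ss}_{dR}(pd)$. The morphism from the last stack
to $\Fc A$ factors through its moduli space. By Theorem \ref{thm:ss}, the open
part of that space over $\Fc A^o$ is an adequate moduli space for the source of
$\mathbf n^{ss}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Write moduli spaces in roman letters. The moduli space of the source of
$\mathbf n^{ss}$ is
$\mathrm H^o\times^{\wt{\mathrm P}^o}\wt{\mathrm M}^{ss}_{Dol}(d)$, as in
\cite[Thm.~3.24]{dCZ}. To see this, note that $\pi_*\cO_{\Sigma_a}$ is the sum
of a constant algebra $\cO^n$ and of negative powers of $L$. So by (J3), the
automorphism group of an $S$-point of $\sP$ or $\sH$ is $\bG_{m,S}^n$ or an open
subgroup of $(T^W)_S$. It is flat, so $\sP^o$ and $\sH^o$ are gerbes over
algebraic spaces \cite[Tag 06QJ]{Sta}. By universality these spaces are
$\mathrm P^o$ and $\mathrm H^o$. Thus $\mathrm P^o$ is a smooth group scheme
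over $A$, and $\mathrm H^o$ is a torsor under it over $\Fc A^o$. By (M2),
$\mathrm P^o$ acts on $\mathrm M^{ss}_{Dol}(d)$, and the assertion can be
checked on a smooth cover of $\Fc A^o$ where $\sH^o$ has a section. There it is
flat base change for $\mathrm M^{ss}_{Dol}(d)$.
\end{remark}

\subsection{Relation to earlier works}\label{subs:earlier}

\subsubsection{Relation to \cite{dCZ}}
The theorem and the base $\Fc A$ are due to de Cataldo and Zhang. Lemma
\ref{lem:res} does the work of their Lemmas 3.1, 3.2, 3.7 and 3.16, and it holds
over any test scheme. The correction by a line bundle in Proposition
\ref{prop:Ho} follows the last step of their argument for $GL_r$ in
\cite[Prop.~3.22]{dCZ}. Lemma \ref{lem:retract} makes that step available for
every $G$, and this is what removes the hypothesis $p\geq h(G)$.

\subsubsection{Relation to \cite{CZ15}, \cite{Groe} and \cite{LS}}
The description of $\sH$ by a gerbe and the twisting in Theorem \ref{thm:n} come
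from Chen and Zhu. Groechenig used the vanishing of the Brauer group of spectral
curves to obtain global objects. In the logarithmic case, the stack $\sH$ and
the use of triples appear in the work of Li and Sun. They also introduce the
base $A\times_{\Fc^D}\Fr^D$, which is identified with the image of $\sH$ in
\cite[Cor.~3.17]{dCZ}, and they prove the surjectivity quoted there. Proposition
\ref{prop:H} does not depend on their results.

\subsubsection{Relation to \cite{HZb} and \cite{dCGZ}}
Herrero and Zhang use the norm over $W$ to bound the torsion of $\pi_0(\sP_a)$,
and a norm along Frobenius to prove injectivity on $\pi_0$. We borrow both
ideas. Here the first norm is normalized to be a retraction on Lie algebras, so
that it also transports connections. The second is obtained from Cartier
descent, in place of the description of $\sP$ by equivariant $T$-bundles.
Theorem \ref{thm:ss} is proved by comparing subobjects, as is done for vector
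bundles in \cite{dCGZ}. The construction of $\mathrm P^o$ from the stability of
the Kostant section also follows \cite{HZb}, and the position of Kostant's slice
relative to the big cell is classical. The passage to $\ov G$ in Proposition
\ref{prop:PH} avoids a square root of $L$, which does not exist when $\deg D$ is
odd.

\subsubsection{Relation to \cite{She24}, \cite{She26} and \cite{Bar}}
These papers concern vector bundles. For fixed eigenvalues of the residue, Shen
constructs regular connections by gluing local models. In \cite[\S2]{She26} he
obtains these models, for all $p$, by solving an Artin--Schreier equation on the
spectral cover of a formal disc. The local objects in Proposition \ref{prop:H}
are the analogue of his models for general $G$ and in families. Shen's parabolic
correspondence, and Barz's correspondence on a root stack, also describe the
connections over the complement of $\Fc A^\sharp$, which Theorem \ref{thm:main}
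does not. Barz deduces the correspondence of \cite{dCZ} for vector bundles from
his own, which rests on logarithmic de Rham stacks.

\appendix
\section{Conventions on log-connections}\label{app}

This material is standard; compare \cite[App.~A]{CZ15} and \cite[App.~A]{dCZ}.

\subsection{Affine schemes}
A log-connection on an affine $C_S$-scheme $Y$ is an $\cO_{C_S}$-linear rule
lifting each local section $\xi$ of $T_C(-D)$ to a vector field $\nabla_\xi$ on
$Y$ over $S$. A morphism is \emph{horizontal} if it respects these lifts. In a
log-coordinate, the residue and the $p$-curvature are
\[
\res\nabla=\nabla_\partial|_{Y_D},\qquad
\Psi(\nabla)=(\nabla_\partial^p-\nabla_\partial)\otimes F^*(dt'/t').
\]
They are vertical vector fields, the second with coefficients in $F^*L$, and they
do not depend on $t$; cf.\ \cite[\S5]{Kat}. Horizontal morphisms respect them. A
fiber product inherits a log-connection, whose residue and $p$-curvature are
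computed factor by factor.

\subsection{Cartier descent}
A pullback $F^*Y'$ has a canonical connection. The functor $F^*$ is an
equivalence from flat affine $C'_S$-schemes to flat affine $C_S$-schemes with a
log-connection of zero residue and zero $p$-curvature. Indeed, zero residue
means that $\nabla_\partial$ is divisible by the nonzerodivisor $t$. So the
connection has no pole, and Cartier's theorem \cite[Thm.~5.1]{Kat} applies to
the coordinate algebra. The equivalence respects products, hence group actions
and torsors.

\subsection{Torsors}
Let $K$ be a smooth affine group scheme over $C'_S$, for example the constant
group $G$. A $K$-connection is an $F^*K$-torsor $Q$ with a log-connection for
which the action is horizontal. Its residue and $p$-curvature are invariant
vector fields, so they take values in $\ad(Q)$. Since $\nabla_\partial$ commutes
with $\nabla_\partial^p-\nabla_\partial$, the $p$-curvature is horizontal.
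Restricting its definition to $D$ gives
\begin{equation}\label{eq:respsi}
\Psi(\nabla)|_D=\AS(\res\nabla).
\end{equation}
The connections on the trivial torsor are given by
$\nabla_\partial=\partial+\alpha$, with $\alpha$ a section of $F^*\Lie K$. If
$\alpha=F^*y$, then $\alpha$ commutes with $\partial$, and so
\begin{equation}\label{eq:model}
\res\nabla=y|_D,\qquad \Psi(\nabla)=F^*\big(\AS(y)\,dt'/t'\big).
\end{equation}
Finally, suppose that $F^*K$ acts horizontally on $Y$. The connection on
$Q\times Y$ preserves the invariant functions. So the contracted product $Q*Y$
has a unique log-connection for which $Q\times Y\to Q*Y$ is horizontal.

\end{document}
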